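\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of radial symmetry]{A short proof of radial symmetry
for stationary and uniformly rotating solutions of the 2D Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Wang and Zhan showed that a compactly supported vorticity $\omega$
rotating with angular velocity $\Omega\le\inf\omega/2$ or
$\Omega\ge\sup\omega/2$ is radial, if it is either a multi-patch bounded by
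arbitrary Jordan curves or a $C^2$ function. We give a short proof that
covers both cases at once and applies to every bounded, compactly supported
weak solution. We apply the isoperimetric inequality to the superlevel sets
of the Bernoulli function, rather than those of the stream function, and a
virial identity forces equality. The proof needs no symmetrization and no
information on the topology of the level sets.
\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ and the velocity $\mathbf v$ of an ideal
incompressible fluid filling the plane obey the Euler equation
\begin{equation}\label{euler}
\begin{cases}
\partial_t\omega+\mathbf v\cdot\nabla\omega=0 &\text{in }\R^2\times\R_+,\\
\mathbf v=\nabla^\perp(\N*\omega),\\
\omega|_{t=0}=\omega_0,
\end{cases}
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and
$\N(x)=-\frac1{2\pi}\ln|x|$. By Yudovich's theorem \cite{Yud}, every
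$\omega_0\in L^1\cap L^\infty$ generates a unique global weak solution. We
are interested in solutions of the form
$\omega(x,t)=\omega_0(e^{-i\Omega t}x)$, which are stationary when
$\Omega=0$. In the rotating frame their stream function is
\begin{equation}\label{stream}
u=\N*\omega_0+\frac\Omega2|x|^2 .
\end{equation}

Two classes of such solutions are usually considered. Given bounded domains
$D_j$ and real numbers $\alpha_j$, the function
$\omega_0=\sum_{j=1}^n\alpha_j1_{D_j}$ is a \emph{uniformly rotating
multi-patch solution} if
\begin{equation}\label{patch}
u\text{ is constant on each connected component of each }\partial D_j .
\end{equation}
A compactly supported $\omega_0\in C^2(\R^2)$ is a \emph{uniformly rotating
smooth solution} if
\begin{equation}\label{smooth}
u\text{ is constant on each connected component of each regular level set of }
\omega_0 .
\end{equation}
More generally, a compactly supported $\omega_0\in L^\infty(\R^2)$ is a
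\emph{uniformly rotating weak solution} if
\begin{equation}\label{weak}
\operatorname{div}(\omega_0\nabla^\perp u)=0
\quad\text{in the sense of distributions on }\R^2 .
\end{equation}

Radial profiles rotate with any angular velocity, and one asks for which
$\Omega$ there are no others. For simply connected patches, the first answers
were obtained by Fraenkel \cite{Fra} for $\Omega=0$, and by Hmidi \cite{Hmi}
for $\Omega=1/2$ and, under a convexity condition, for $\Omega<0$.
G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} settled the case of
sufficiently regular patches of any topology with $\Omega\notin(0,1/2)$, and
that of smooth compactly supported $\omega_0\ge0$ with $\Omega\le0$. Their
proof is variational and relies on Talenti's inequality \cite{Tal}. Fan, Wang
and Zhan \cite{FWZ} then allowed rough boundaries and changes of sign, by
means of Brock's continuous Steiner symmetrization and his theory of local
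symmetry \cite{Bro}.

The work closest to the present one is that of Fan, Wang, Xie and Zhan
\cite{FWXZ}, who treat $\omega_0\in C^1\cap L^1\cap L^\infty$ without
assuming compact support. They combine a Bernoulli function with the
isoperimetric inequality and Pohozaev identities on the superlevel sets of
$u$. Since the vorticity may differ from one component of a level set to
another, they follow the components across critical levels, record their
splitting in a defect measure, and finish with a symmetry theorem of Lions
\cite{Lio}. Patches are not covered by their theorem.

The purpose of this paper is to prove the two main results of \cite{FWZ} by a
single short argument. The first concerns patches.

\begin{theorem}\label{thm-patch}
Let $D_1,\dots,D_n\subset\R^2$ be bounded domains, each having as boundary
finitely many mutually disjoint Jordan curves. Let
$\omega_0=\sum_{j=1}^n\alpha_j1_{D_j}$ satisfy \eqref{patch}, with
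\begin{equation}\label{range}
\Omega\le\tfrac12\inf\omega_0\qquad\text{or}\qquad
\Omega\ge\tfrac12\sup\omega_0 .
\end{equation}
Then $\omega_0$ is radial about some point, and about the origin if
$\Omega\ne0$.
\end{theorem}

The curves may have positive area, and the boundaries of different $D_j$ may
meet. The second result concerns smooth profiles.

\begin{theorem}\label{thm-smooth}
Let $\omega_0\in C^2(\R^2)$ have compact support and satisfy \eqref{smooth}
and \eqref{range}. Then $\omega_0$ is radial about some point, and about the
origin if $\Omega\ne0$.
\end{theorem}

Both are special cases of the following statement, which is the one we prove.

\begin{theorem}\label{thm-weak}
Let $\omega_0\in L^\infty(\R^2)$ have compact support and satisfy
\eqref{weak} and \eqref{range}. Then $\omega_0$ is radial about some point,
and about the origin if $\Omega\ne0$.
\end{theorem}

\begin{remark}
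It is asked in \cite{FWZ} whether the smoothness assumption in
Theorem~\ref{thm-smooth} can be relaxed. Theorem~\ref{thm-weak}, which is new
as far as we know, shows that boundedness is enough. We do not treat the
profiles with noncompact support considered in \cite{FWXZ}.
\end{remark}

The idea is most easily seen when $\Omega=0$ and $\omega_0\ge0$. Equation
\eqref{weak} says that $\omega_0\nabla u=\nabla H$ for a compactly supported
function $H$, the Bernoulli function. Put $M(s)=\int_{\{H>s\}}\omega_0$.
Because $\nabla H$ and $\nabla u$ point in the same direction, $M(s)$ and
$-M'(s)$ are the integrals of $|\nabla u|$ and $1/|\nabla u|$ over $\{H=s\}$.
The Cauchy--Schwarz and isoperimetric inequalities therefore give
\[
\Big(\int\omega_0\Big)^2\ge\int_0^\infty-2MM'\dd s
\ge8\pi\int_0^\infty|\{H>s\}|\dd s\ge8\pi\int H .
\]
A virial identity says that the two ends of this chain are equal. Hence the
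sets $\{H>s\}$ are discs, and a computation of barycentres shows that they
are concentric.

Playing the isoperimetric inequality against a Pohozaev identity is the method
of Lions \cite{Lio}, developed by Kesavan and Pacella \cite{KP} and by Serra
\cite{Ser}. Its use with the Bernoulli function of a rotating flow, through a
monotone deficit that vanishes at infinity, is found in \cite{FWXZ}. Our main
contribution is to slice by $H$ instead of $u$. The vorticity then cancels
from the coarea formula, so it no longer matters whether it is a function of
$u$, or how many components a level set has. Two further shortcuts are a
comparison with the disc of equal area when $\Omega\ne0$, which avoids any
study of distant level curves, and the barycentre argument, which replaces
the appeal to an elliptic symmetry theorem.

Section~\ref{s2} recalls three textbook facts and proves two identities for
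$H$. Theorem~\ref{thm-weak} is proved in Section~\ref{s3}, and
Theorems~\ref{thm-patch} and~\ref{thm-smooth} are deduced from it in
Section~\ref{s4}.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $B_r(a)$ is the open disc of centre $a$ and radius $r$, and
$B_r=B_r(0)$.
\item $|E|$ is the area of $E$, $1_E$ is its indicator function, and $\HH$ is
one-dimensional Hausdorff measure. We write $w_+=\max\{w,0\}$.
\item Vorticities that agree almost everywhere are identified, and their
infima and suprema are essential ones.
\end{itemize}

\section{Preliminaries}\label{s2}

For bounded, compactly supported $\omega_0$, standard potential theory
\cite[Lemma 4.1 and Theorem 9.9]{GT} gives
$u\in C^1(\R^2)\cap W^{2,2}_{\loc}(\R^2)$, $-\Delta u=\omega_0-2\Omega$
a.e., and
\begin{equation}\label{grad}
\nabla u(x)=\Omega x-\frac1{2\pi}\int_{\R^2}\frac{x-y}{|x-y|^2}\,
\omega_0(y)\dd y .
\end{equation}

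\subsection{Three classical facts}

\begin{proposition}[{\cite[Theorem 6.19]{LL}}]\label{p-level}
If $w\in W^{1,1}_{\loc}(\R^2)$ and $c\in\R$, then $\nabla w=0$ a.e.\ on
$\{w=c\}$.
\end{proposition}

\begin{proposition}[Coarea formula, {\cite[Section 3.4]{EG}}]\label{p-coarea}
Let $w:\R^2\to\R$ be locally Lipschitz, and let $g$ be a Borel function with
$g\ge0$ or $g|\nabla w|\in L^1$. Then
\[
\int_{\R^2}g\,|\nabla w|\dd x=\int_\R\int_{\{w=t\}}g\dd\HH\dd t .
\]
\end{proposition}

\begin{proposition}[Isoperimetric inequality]\label{p-iso}
If $E\subset\R^2$ is bounded, open and nonempty, then
$\HH(\partial E)^2\ge4\pi|E|$. If equality holds, then $E$ agrees with a disc
up to a set of zero area.
\end{proposition}

This is \cite[Theorem 14.1]{Mag}, together with the fact that the perimeter
of $E$ is at most $\HH(\partial E)$ \cite[Proposition 3.62]{AFP}.

\subsection{The Bernoulli function}\label{ss-H}

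In the rest of this section, $\omega_0\ne0$ is a uniformly rotating weak
solution with $\Omega\le\inf\omega_0/2$. Fix $R_0$ such that
$\operatorname{supp}\omega_0\subset B_{R_0}$, and set
\[
m=\int_{\R^2}\omega_0\dd x,\qquad \lambda=-2\Omega,\qquad
f=\omega_0+\lambda=-\Delta u .
\]
Then $f\ge0$ a.e., and $\lambda\ge0$ because $f=\lambda$ outside $B_{R_0}$.

By \eqref{weak}, the locally bounded field $f\nabla u$ is curl free in the
sense of distributions. By the Poincar\'e lemma, applied to its
mollifications, there is a locally Lipschitz function $H$ with
\begin{equation}\label{H}
\nabla H=f\nabla u\quad\text{a.e.\ in }\R^2 .
\end{equation}
The function $H-\lambda u$ is constant outside $B_{R_0}$, and we normalize
$H$ so that $H=\lambda u$ there. If $\lambda=0$, then $H$ has compact
support. If $\lambda>0$, then
$H=-\lambda^2|x|^2/4+O(\ln|x|)\to-\infty$ as $|x|\to\infty$. Put
\[
s_0=\begin{cases}0&\text{if }\lambda=0,\\-\infty&\text{if }\lambda>0,
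\end{cases}
\qquad s_1=\max H .
\]
For $s>s_0$ the open set $E_s=\{H>s\}$ is bounded, and we define
\[
M(s)=\int_{E_s}f\dd x .
\]

\subsection{Two auxiliary lemmas}

The first lemma is where the choice of $H$ and the sign of $f$ are used.

\begin{lemma}\label{l-level}
For every continuous function $g$ and every $s>s_0$,
\begin{equation}\label{slice}
\int_{E_s}gf\dd x=\int_s^\infty\int_{\{H=t\}}\frac{g}{|\nabla u|}
\dd\HH\dd t .
\end{equation}
Moreover, $M$ is locally absolutely continuous on $(s_0,\infty)$, and for
a.e.\ $t>s_0$,
\begin{equation}\label{MM}
-M'(t)=\int_{\{H=t\}}\frac{\dd\HH}{|\nabla u|},\qquad
M(t)=\int_{\{H=t\}}|\nabla u|\dd\HH .
\end{equation}
\end{lemma}

\begin{proof}
Since $f\ge0$, \eqref{H} gives, almost everywhere,
\[
|\nabla H|=f|\nabla u|,\qquad \nabla H\cdot\nabla u=|\nabla H|\,|\nabla u| .
\]
Let $Z=\{\nabla u=0\}$. As $\nabla H=0$ a.e.\ on $Z$, the coarea formula
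shows that $\HH(Z\cap\{H=t\})=0$ for a.e.\ $t$. Proposition~\ref{p-level},
applied to $\partial_1u$ and $\partial_2u$, shows that $f=-\Delta u=0$ a.e.\
on $Z$. Therefore
\[
\int_{E_s}gf\dd x=\int_{E_s\setminus Z}\frac g{|\nabla u|}\,|\nabla H|\dd x,
\]
and \eqref{slice} follows from the coarea formula. The choice $g=1$ gives the
absolute continuity of $M$ and the formula for $M'$.

Next, let $\eta\in C_c^\infty((s_0,\infty))$, extended by zero, and let
$\phi(\tau)=\int_{-\infty}^\tau\eta$. Then $\phi(H)$ is Lipschitz with
compact support. Using it as a test function in $-\Delta u=f$, we get
\begin{align*}
\int\eta(t)M(t)\dd t=\int_{\R^2}f\,\phi(H)\dd x
&=\int_{\R^2}\eta(H)\,|\nabla H|\,|\nabla u|\dd x\\
&=\int\eta(t)\int_{\{H=t\}}|\nabla u|\dd\HH\dd t .
\end{align*}
Since $\eta$ is arbitrary, the formula for $M$ follows.
\end{proof}

The second lemma is the classical virial identity, known for $\lambda=0$ in
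plasma physics as the Bennett relation. It is proved by the usual
symmetrization of a double integral.

\begin{lemma}\label{l-virial}
For every $R\ge R_0$,
\begin{equation}\label{virial}
4\pi\int_{B_R}x\cdot\nabla H\dd x=-\Big(\int_{B_R}f\dd x\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
In $B_R$ we have $\nabla\N*1_{B_R}=-x/2$, so \eqref{grad} reads
$\nabla u=\nabla\N*(f1_{B_R})$ there. By \eqref{H}, the left-hand side of
\eqref{virial} equals
\[
-2\int_{B_R}\int_{B_R}\frac{x\cdot(x-y)}{|x-y|^2}f(x)f(y)\dd y\dd x .
\]
The integral converges absolutely. Exchange $x$ and $y$, average the two
expressions, and use $x\cdot(x-y)+y\cdot(y-x)=|x-y|^2$.
\end{proof}

\section{Radial symmetry of uniformly rotating weak solutions}\label{s3}

We now prove Theorem~\ref{thm-weak}. We may assume that $\omega_0\ne0$.

\subsection{The case $\Omega\le\inf\omega_0/2$}\label{ss-main}

We keep the notation of Subsection~\ref{ss-H}. For a.e.\ $t\in(s_0,s_1)$,
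formula \eqref{MM}, the Cauchy--Schwarz inequality, the inclusion
$\partial E_t\subset\{H=t\}$ and Proposition~\ref{p-iso} give
\begin{equation}\label{chain}
-M(t)M'(t)\ge\HH(\{H=t\})^2\ge\HH(\partial E_t)^2\ge4\pi|E_t| .
\end{equation}
For $t\ge s_1$ we have $E_t=\varnothing$ and $M(t)=0$. Hence, for $s>s_0$,
the deficit
\begin{equation}\label{deficit}
\delta(s):=M(s)^2-8\pi\int_{\R^2}(H-s)_+\dd x
=2\int_s^\infty\big(-M(t)M'(t)-4\pi|E_t|\big)\dd t
\end{equation}
is the integral of a nonnegative function.

\medskip
\noindent\textbf{Step 1: the deficit vanishes.} We claim that
\begin{equation}\label{claim}
\lim_{s\downarrow s_0}\delta(s)=0\qquad\text{and}\qquad
f=0\ \text{ a.e.\ on }\{H\le s_0\}.
\end{equation}

\smallskip
\textbf{Case 1}: $\Omega=0$. Here $s_0=0$, $f=\omega_0$, and $H$ vanishes
outside $B_{R_0}$. Integration by parts and Lemma~\ref{l-virial} give
\[
8\pi\int_{\R^2}H_+\dd x\ge8\pi\int_{\R^2}H\dd x
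=-4\pi\int_{B_{R_0}}x\cdot\nabla H\dd x=m^2>0 .
\]
In particular $s_1>s_0$, and
\[
0\le\lim_{s\downarrow0}\delta(s)\le\Big(\int_{\{H>0\}}f\dd x\Big)^2-m^2\le0 .
\]
This proves both parts of \eqref{claim}.

\smallskip
\textbf{Case 2}: $\Omega<0$. Here $s_0=-\infty$, so only the first part of
\eqref{claim} needs proof. Take $s$ so negative that $B_{R_0}\subset E_s$,
and define $R\ge R_0$ by $\pi R^2=|E_s|$. Then $R\to\infty$ as
$s\to-\infty$, and
\[
M(s)=m+\lambda\pi R^2=\int_{B_R}f\dd x .
\]
Integration by parts gives $2\int(H-s)_+=-\int_{E_s}x\cdot\nabla H$. Together
with Lemma~\ref{l-virial}, this yields
\begin{equation}\label{compare}
\delta(s)=4\pi\int_{\R^2}(1_{E_s}-1_{B_R})\,x\cdot\nabla H\dd x .
\end{equation}
The integrand vanishes in $B_{R_0}$. Outside $B_{R_0}$ we have
$\nabla H=\lambda\nabla u$, and \eqref{grad} gives
\[
x\cdot\nabla H=-\frac{\lambda^2}2|x|^2-\frac{\lambda m}{2\pi}+q(x),\qquad
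q(x)=-\frac\lambda{2\pi}\int\frac{y\cdot(x-y)}{|x-y|^2}\,\omega_0(y)\dd y .
\]
On this region $q$ is bounded and $q(x)=O(1/|x|)$. Since $1_{E_s}-1_{B_R}$
has integral zero, we may replace the constant $-\lambda m/2\pi$ by
$\lambda^2R^2/2$ in \eqref{compare}. Since
$(1_{E_s}-1_{B_R})(R^2-|x|^2)\le0$ everywhere, we obtain
\[
\delta(s)\le4\pi\int_{\{|x|\ge R_0\}}
\Big(|q(x)|-\frac{\lambda^2}2\big||x|^2-R^2\big|\Big)_+\dd x .
\]
Let $K=2\lambda^{-2}\sup_{|x|\ge R_0}|q|$. The last integrand vanishes
outside the annulus $\{||x|^2-R^2|\le K\}$, whose area is at most $2\pi K$,
and it is $O(1/R)$ on this annulus. Thus $0\le\delta(s)\le O(1/R)$, and
\eqref{claim} follows.

\medskip
\noindent\textbf{Step 2: the level sets are circles.} By \eqref{deficit} and
\eqref{claim}, all the inequalities in \eqref{chain} are equalities for a.e.\
$t\in(s_0,s_1)$. Fix such a $t$ at which \eqref{MM} holds and $M'(t)$ is
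finite.

By Proposition~\ref{p-iso}, $E_t$ agrees up to a null set with a disc
$B=B_{\rho(t)}(a(t))$. Let $C_t=\partial B$, with outer normal $\nu$. Every
neighbourhood of a point of $C_t$ contains points where $H>t$ and points
where $H\le t$, so $C_t\subset\{H=t\}$. By equality in \eqref{chain}, these
two sets have the same length, so they differ by an $\HH$-null set. Equality
in the Cauchy--Schwarz inequality and the continuity of $\nabla u$ now show
that $|\nabla u|$ equals a constant $\kappa>0$ on $C_t$. Consequently, if
$\langle g\rangle_t$ denotes the mean of a continuous function $g$ over
$C_t$, then
\begin{equation}\label{mean}
\int_{\{H=t\}}\frac g{|\nabla u|}\dd\HH=-M'(t)\,\langle g\rangle_t .
\end{equation}

By the divergence theorem and \eqref{MM},
\[
\int_{C_t}-\partial_\nu u\dd\HH=\int_Bf\dd x=M(t)=\int_{C_t}|\nabla u|\dd\HH .
\]
Hence $\nabla u=-\kappa\nu$ on $C_t$, and in particular $u$ is constant on
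$C_t$. Green's formula then gives
\begin{equation}\label{bary}
\int_{E_t}(x-a(t))f\dd x
=\int_{C_t}\big(u\,\nu-(x-a(t))\,\partial_\nu u\big)\dd\HH
=\int_{C_t}(u+\kappa\rho(t))\,\nu\dd\HH=0 .
\end{equation}

\medskip
\noindent\textbf{Step 3: the circles are concentric.} For $t\in(s_0,s_1)$ let
\[
X(t)=\int_{E_t}x\,f\dd x .
\]
By \eqref{slice}, $X$ is locally absolutely continuous. The function $M$ is
nonincreasing, and positive a.e.\ on $(s_0,s_1)$ by \eqref{chain}, so it is
positive on the whole interval. Thus $X/M$ is locally absolutely continuous
there. For a.e.\ $t$ we have
\[
X(t)=M(t)\,a(t),\qquad X'(t)=M'(t)\,a(t),
\]
the first by \eqref{bary} and the second by \eqref{slice} and \eqref{mean}.
It follows that $(X/M)'=0$ a.e. Hence there is a point $a$ such that $a(t)=a$
for a.e.\ $t\in(s_0,s_1)$.

Let $g\ge0$ be continuous with compact support. Letting $s\downarrow s_0$ in
\eqref{slice}, and using \eqref{mean} and the second part of \eqref{claim},
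we find
\[
\int_{\R^2}gf\dd x=\int_{s_0}^{s_1}-M'(t)\,\langle g\rangle_t\dd t .
\]
The right-hand side does not change when $g$ is composed with a rotation
about $a$. Therefore $f$, and with it $\omega_0=f-\lambda$, is radial about
$a$.

Finally, $\N*\omega_0$ is radial about $a$, and $u$ is constant on a circle
$C_t$ centred at $a$. By \eqref{stream}, $\Omega|x|^2$ is constant on that
circle. If $\Omega\ne0$, this forces $a=0$.

\subsection{The case $\Omega\ge\sup\omega_0/2$}

Replacing $(\omega_0,\Omega)$ by $(-\omega_0,-\Omega)$ changes $u$ into $-u$
and preserves \eqref{weak}. The new pair falls under
Subsection~\ref{ss-main}. This completes the proof of
Theorem~\ref{thm-weak}.\qed

\section{Radial symmetry of multi-patch and smooth solutions}\label{s4}

It remains to check that each of \eqref{patch} and \eqref{smooth} implies
\eqref{weak}.

\subsection{Multi-patch solutions}

\begin{proof}[Proof of Theorem~\ref{thm-patch}]
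Let $D$ be one of the domains $D_j$. By \eqref{patch}, the set
$S=u(\partial D)$ is finite. Choose smooth functions $\chi_k:\R\to[0,1]$,
each vanishing near $S$, that converge to $1$ pointwise on $\R\setminus S$.
Let $\Phi_k$ be a primitive of $\chi_k$. The field
\[
W_k=1_D\,\chi_k(u)\,\nabla^\perp u
\]
equals $\nabla^\perp(\Phi_k(u))$ in $D$, and it vanishes in an open
neighbourhood of $\R^2\setminus D$. Hence $\operatorname{div}W_k=0$ in
$\R^2$. By Proposition~\ref{p-level}, $\nabla u=0$ a.e.\ on $u^{-1}(S)$, so
$W_k\to1_D\nabla^\perp u$ in $L^1$ by dominated convergence. Thus
$\operatorname{div}(1_{D_j}\nabla^\perp u)=0$ for every $j$. Multiplying by
$\alpha_j$ and summing gives \eqref{weak}, and Theorem~\ref{thm-weak}
applies.
\end{proof}

\subsection{Smooth solutions}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
A regular level set of $\omega_0$ is a $C^1$ curve, and $u$ is locally
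constant along it by \eqref{smooth}. Hence
$\nabla^\perp u\cdot\nabla\omega_0=0$ on every regular level set. Now let $x$
be any point with $\nabla\omega_0(x)\ne0$. The image under $\omega_0$ of any
neighbourhood of $x$ contains an interval, and therefore a regular value, by
Sard's theorem. So $x$ is a limit of points of regular level sets, and
$\nabla^\perp u\cdot\nabla\omega_0=0$ at $x$ by continuity. The same identity
is trivial where $\nabla\omega_0=0$. Thus
$\operatorname{div}(\omega_0\nabla^\perp u)=\nabla^\perp u\cdot\nabla\omega_0=0$,
and Theorem~\ref{thm-weak} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of
Bounded Variation and Free Discontinuity Problems}, Oxford University Press,
2000.

\bibitem{Bro} F. Brock, Continuous rearrangement and symmetry of solutions of
elliptic problems, \emph{Proc. Indian Acad. Sci. Math. Sci.} 110 (2000),
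157--204.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{FWXZ} B. Fan, Y. Wang, C. Xie and W. Zhan, Rigidity of stationary
and uniformly rotating planar Euler flows in the $C^1$ Yudovich class,
arXiv:2609.30664, 2026.

\bibitem{FWZ} B. Fan, Y. Wang and W. Zhan, Remarks on radial symmetry of
stationary and uniformly-rotating solutions for the 2D Euler equation,
arXiv:2506.05034, 2025.

\bibitem{Fra} L. E. Fraenkel, \emph{An Introduction to Maximum Principles and
Symmetry in Elliptic Problems}, Cambridge University Press, 2000.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Symmetry in
stationary and uniformly rotating solutions of active scalar equations,
\emph{Duke Math. J.} 170 (2021), 2957--3038.

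\bibitem{Hmi} T. Hmidi, On the trivial solutions for the rotating patch
model, \emph{J. Evol. Equ.} 15 (2015), 801--816.

\bibitem{KP} S. Kesavan and F. Pacella, Symmetry of positive solutions of a
quasilinear elliptic equation via isoperimetric inequalities, \emph{Appl.
Anal.} 54 (1994), 27--37.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American
Mathematical Society, 2001.

\bibitem{Lio} P.-L. Lions, Two geometrical properties of solutions of
semilinear problems, \emph{Appl. Anal.} 12 (1981), 267--272.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric
Variational Problems}, Cambridge University Press, 2012.

\bibitem{Ser} J. Serra, Radial symmetry of solutions to diffusion equations
with discontinuous nonlinearities, \emph{J. Differential Equations} 254
(2013), 1893--1902.

\bibitem{Tal} G. Talenti, Elliptic equations and rearrangements, \emph{Ann.
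Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.

\bibitem{Yud} V. I. Yudovich, Non-stationary flows of an ideal incompressible
fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
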